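\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\nplap}{\Delta^N_p}
\newcommand{\lbar}{\overline\lambda_p}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Simplicity for the normalized $p$-Laplacian]{Simplicity of the first eigenvalue\\ of the normalized $p$-Laplacian in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first Dirichlet eigenvalue of the normalized $p$-Laplacian is simple in every bounded Lipschitz domain of $\R^n$ for all $p\in(1,+\infty)$, and in every bounded domain if $p>n$. The boundary need not be connected. The main tool is a strong comparison principle which holds across critical points, and which also covers the ordinary $p$-Laplacian with a positive source for all $p>1$. We further show that the Faber--Krahn inequality is false for $p<2n/(n+1)$.
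\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, that is, a bounded connected open set, and let $p\in(1,+\infty)$. This paper concerns the problem
\begin{equation}\label{f:pb}
\begin{cases}
-\nplap u=\lambda u&\text{in }\Omega\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for the normalized $p$-Laplacian
\[
\nplap u:=A(\nabla u):\nabla^2u,\qquad
A(\xi):=\frac1p\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),
\]
where $X:Y=\Tr(XY)$. Solutions of \eqref{f:pb} belong to $C(\overline\Omega)$ and satisfy the equation in the viscosity sense, which is recalled in Section~\ref{sec:proofs}.

Birindelli and Demengel \cite{BD06}, extending the approach of \cite{BNV}, defined the first eigenvalue by
\[
\lbar(\Omega):=\sup\big\{\lambda\in\R:\ \exists\,u>0\text{ with }-\nplap u\ge\lambda u\text{ in }\Omega\big\}.
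\]
They showed that in smooth domains it has a positive eigenfunction, and asked whether it is simple. Crasta, Fragal\`a and Kawohl \cite{CFK} proved that positive eigenfunctions are proportional when $\partial\Omega$ is \emph{connected and of class $C^{2,\alpha}$}. For a related class of singular operators, simplicity was obtained in \cite[Theorem 4.1]{BD10} in smooth domains whose boundary is connected or, if $n=2$, has two components. We know of no later result which removes these restrictions. Our main theorem is the following.

\begin{theorem}\label{t:simple}
Let $\Omega\subset\R^n$ be a bounded domain and $p\in(1,+\infty)$. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $\partial\Omega$ is Lipschitz;
\item[(b)] $p>n$.
\end{itemize}
Then, for $\lambda=\lbar(\Omega)$, problem \eqref{f:pb} has a positive solution $\varphi$, and every solution of \eqref{f:pb} is a multiple of $\varphi$. Moreover, every positive solution of $-\nplap u=\lbar(\Omega)u$ in $\Omega$, with no condition at the boundary, is a multiple of $\varphi$.
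\end{theorem}

In case (b) nothing at all is required of $\partial\Omega$. Since the equation is invariant under isometries, we deduce at once:

\begin{corollary}
Under the assumptions of Theorem~\ref{t:simple}, the first eigenfunctions are invariant under every isometry of $\R^n$ which maps $\Omega$ onto itself.
\end{corollary}

The proofs in \cite{BD10,CFK} use the classical strong maximum principle in a neighbourhood of $\partial\Omega$, where the gradient does not vanish. If $\partial\Omega$ is disconnected, the critical set may separate its components, as happens in an annulus. Our second result allows us to cross the critical set.

\begin{theorem}\label{t:scp}
Let $\Omega\subset\R^n$ be a domain, $p>1$ and $\gamma>-1$. Let $u,v\in C^1(\Omega)$ take values in an open interval $\mathcal I$, and let $f:\Omega\times\mathcal I\to\R$ be locally Lipschitz, with $f(x,u(x))>0$ in $\Omega$. Assume that $u$ and $v$ are of class $C^2$ outside their respective critical sets, where they satisfy
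\[
-|\nabla u|^\gamma\nplap u\ge f(x,u),\qquad -|\nabla v|^\gamma\nplap v\le f(x,v),
\]
and that $u$ is not constant on any ball. If $v\le u$ in $\Omega$, then either $v<u$ in $\Omega$ or $v\equiv u$.
\end{theorem}

We need only $\gamma=0$, but the choice $\gamma=p-2$ is of independent interest. Weak $C^1$ solutions of $-\Delta_pu=f(u)$, with $f$ positive and locally Lipschitz, are of class $C^2$ outside their critical set and are not constant on any ball. Hence \emph{two ordered solutions which touch must coincide, for every $p>1$}. Damascelli and Sciunzi \cite{DS} proved this for $p>\frac{2n+2}{n+2}$. Le \cite{Le} recently reached $p>\frac32$, and left the range $1<p\le\frac32$ open. Those papers use weighted Sobolev spaces. They also provide Harnack inequalities and allow one of the two functions to be a weak sub- or supersolution, which we do not pursue.

We prove Theorem~\ref{t:scp} by doubling the variables, as in \cite{IL}, but only over pairs of points joined by a segment in the closure of $\{v<u\}$. The penalization is strictly superadditive along segments, and this keeps the optimal segment away from the contact set. To deduce Theorem~\ref{t:simple}, we show that the quotient of two solutions attains its supremum inside $\Omega$. As in \cite{BNV}, we use that the complement of a large compact subset of $\Omega$ has small measure. In case (a) we adapt Caffarelli's supremum over balls of variable radius \cite{Caf}. In case (b) we use Bernstein's method and a refined Kato inequality of the kind known for $p$-harmonic functions (see e.g.\ \cite{Sar}).

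The statement one would ultimately like is simplicity in every bounded domain for every $p$. We have neither proved nor disproved it: non-Lipschitz domains with $p\le n$, $p\ne2$, remain open.

It was also conjectured in \cite{CFK} that balls minimize $\lbar(\Omega)|\Omega|^{2/n}$. Crasta and Fragal\`a \cite{CF} have confirmed this for $p\ge2$, among Lipschitz domains with a uniform exterior sphere condition. Our last result shows that some restriction on $p$ is necessary.

\begin{theorem}\label{t:FK}
Let $1<p<\frac{2n}{n+1}$ and $\mathcal R_\e:=\{\e<|x|<1\}$. For all sufficiently small $\e>0$,
\[
\lbar(\mathcal R_\e)\,|\mathcal R_\e|^{2/n}<\lbar(B_1)\,|B_1|^{2/n}.
\]
\end{theorem}

The range $\frac{2n}{n+1}\le p<2$ is left undecided.

Section~\ref{sec:proofs} starts with the notion of solution and continues with the proofs of Theorems~\ref{t:scp}, \ref{t:simple} and \ref{t:FK}, each preceded by the lemmas it requires.

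\section{Proofs}\label{sec:proofs}

We write $B_r(z)$ for open balls, $B_r:=B_r(0)$, and $[x,y]$ for closed segments. We set $S(\xi):=A(\xi)^{1/2}$, which is smooth and $0$-homogeneous in $\R^n\setminus\{0\}$. The set of symmetric matrices with eigenvalues between $\frac1p$ and $\frac{p-1}p$ is denoted by $\mathcal A$; it contains every $A(\xi)$.

\begin{definition}\label{d:visc}
An upper semicontinuous function $u$ is a viscosity subsolution of $-\nplap u=\lambda u$ if, whenever a smooth function $\phi$ touches $u$ from above at $x$, we have
\[
-A(\xi):\nabla^2\phi(x)\le\lambda u(x),
\]
with $\xi=\nabla\phi(x)$ if $\nabla\phi(x)\ne0$, and with some $\xi\ne0$ otherwise. Supersolutions are defined symmetrically. A solution is both a sub- and a supersolution.
\end{definition}

\begin{remark}\label{r:reg}
This is the notion used in \cite{CFK}, where it is also shown that $\lbar(\Omega)>0$. Let $u$ be a solution with $\lambda>0$.
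\begin{itemize}
\item[(i)] By \cite[Theorem 1.1]{APR}, $u\in C^{1,\alpha}_{\rm loc}$, with local estimates in terms of $\|u\|_\infty$ and $\lambda$.
\item[(ii)] In $\{\nabla u\ne0\}$, $u$ is a viscosity solution of a linear equation with the H\"older coefficients $A(\nabla u(x))$. By Schauder theory it is of class $C^2$ there.
\item[(iii)] If $u>0$, a test function with vanishing gradient and Hessian cannot touch $u$ from below. In particular $u$ is not constant on any ball.
\item[(iv)] Where $u>0$ and $\nabla u\ne0$, the function $w=\log u$ satisfies
\begin{equation}\label{f:log}
-\nplap w=\lambda+\tfrac{p-1}p|\nabla w|^2.
\end{equation}
\end{itemize}
\end{remark}

\begin{lemma}[Estimate along segments]\label{l:seg}
Under the assumptions of Theorem~\ref{t:scp}, let $D:=\{v<u\}$ and $\Sigma:=\Omega\cap\partial D$. Then
\begin{equation}\label{f:Sigma}
u=v\quad\text{and}\quad\nabla u=\nabla v=0\qquad\text{on }\Sigma.
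\end{equation}
Suppose that $0\in\Sigma$ and $\overline B_R\subset\Omega$, and let $k\ge2$ be an integer with $1/k<1+\gamma$. Then there exist $K,L>0$ such that
\begin{equation}\label{f:seg}
v(x)-u(y)\le|x-y|\big(K|x|^k+K|y|^k+L|x-y|^k\big)
\end{equation}
whenever $[x,y]\subset\overline D\cap\overline B_R$.
\end{lemma}

\begin{proof}
At $z\in\Sigma$ the function $u-v\ge0$ vanishes, so $\nabla u(z)=\nabla v(z)$. If this vector were not zero, $u-v$ would be a supersolution of a linear uniformly elliptic equation with bounded coefficients near $z$. It would then vanish near $z$ by the strong maximum principle, which is impossible on $\partial D$. This proves \eqref{f:Sigma}.

Call $(x,y)$ admissible if $[x,y]\subset\overline D\cap\overline B_R$. Admissible pairs form a compact set. Put $\ell:=1+\max_{\overline B_R}|\nabla v|$ and $K:=\ell R^{-k}$. Assume that \eqref{f:seg} fails for arbitrarily large $L$. Below, $C$ and $c$ are positive constants independent of $L$.

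\smallskip
\emph{Step 1: an optimal pair.} Let $\sigma>0$ be the supremum of
\[
\frac{v(x)-u(y)}{|x-y|}-K|x|^k-K|y|^k-L|x-y|^k
\]
over admissible pairs with $x\ne y$. Since $v\le u$,
\begin{equation}\label{f:quot}
\frac{v(x)-u(y)}{|x-y|}\le\frac{v(x)-v(y)}{|x-y|}\le\ell.
\end{equation}
Suppose that a maximizing sequence converged to a pair $(z,z)$. Then $z\in\overline D$ and $v(z)\ge u(z)$, so $z\in\Sigma$. By \eqref{f:Sigma}, the middle term in \eqref{f:quot} would tend to $0$, contrary to $\sigma>0$. Thus $\sigma$ is attained at a pair $(x,y)$ with $d:=|x-y|>0$. Setting
\[
\Psi(x',y'):=|x'-y'|\big(\sigma+K|x'|^k+K|y'|^k+L|x'-y'|^k\big),
\]
we have
\begin{equation}\label{f:max}
v(x')-u(y')\le\Psi(x',y')\ \text{ for all admissible pairs, with equality at }(x,y).
\end{equation}
By \eqref{f:quot}, $x,y\in B_R$ and $Ld^k\le\ell$. Define
\[
e:=\frac{x-y}d,\qquad m:=\sigma+K|x|^k+K|y|^k+(k+1)Ld^k,\qquad\tau:=d\,m^{-1/k}.
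\]
Then $m\le C$, $|x|+|y|\le Cm^{1/k}$, $\tau\le L^{-1/k}$ and $d\le C\tau$. The vectors
\[
\xi:=\nabla_x\Psi(x,y)=me+kKd|x|^{k-2}x,\qquad
\eta:=-\nabla_y\Psi(x,y)=me-kKd|y|^{k-2}y
\]
therefore satisfy, for large $L$,
\begin{equation}\label{f:xieta}
|\xi-me|+|\eta-me|\le C\tau m\le m/2.
\end{equation}

\smallskip
\emph{Step 2: the segment $[x,y]$ does not meet $\Sigma$.} The pairs $(x-te,y)$ and $(x,y+te)$ are admissible for $0\le t\le d$. Differentiating \eqref{f:max} at $t=0^+$ gives
\[
\nabla v(x)\cdot e\ge\xi\cdot e>0,\qquad\nabla u(y)\cdot e\ge\eta\cdot e>0.
\]
So $x,y\notin\Sigma$. Now let $z=(1-t)x+ty$ with $0<t<1$. We have $|z|^k\le(1-t)|x|^k+t|y|^k$ and $t^{k+1}+(1-t)^{k+1}<1$, whence $\Psi(x,z)+\Psi(z,y)<\Psi(x,y)$. If $z\in\Sigma$, then $u(z)=v(z)$ and
\[
v(x)-u(y)=\big(v(x)-u(z)\big)+\big(v(z)-u(y)\big)\le\Psi(x,z)+\Psi(z,y)<\Psi(x,y),
\]
which contradicts \eqref{f:max}.

Hence $[x,y]\subset D\cap B_R$, and all nearby pairs are admissible. It follows that $\nabla v(x)=\xi\ne0$ and $\nabla u(y)=\eta\ne0$. As $L\to+\infty$ we have $d\to0$ and $v(x)>u(y)$, so every limit point of $x$ lies in $\Sigma$. By \eqref{f:Sigma} and \eqref{f:xieta},
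\begin{equation}\label{f:m0}
m\le2|\nabla v(x)|\to0\qquad\text{as }L\to+\infty.
\end{equation}

\smallskip
\emph{Step 3: second order conditions.} For $a,b\in\R^n$, differentiating \eqref{f:max} twice along $(x+ta,y+tb)$ gives
\begin{align*}
\nabla^2v(x)a\cdot a-\nabla^2u(y)b\cdot b
&\le C\Big(\frac md|a-b|^2+m^{1-\frac1k}|a-b|(|a|+|b|)+d\,m^{1-\frac2k}(|a|+|b|)^2\Big)\\
&\le C\,\frac md\big(|a-b|+\tau(|a|+|b|)\big)^2.
\end{align*}
Put $F:=f(y,u(y))|\eta|^{-\gamma}$, so that $F\ge c\,m^{-\gamma}$. The function $f$ is locally Lipschitz, $f(y,u(y))\ge c$, and $0<v(x)-u(y)\le\ell d\le C\tau$. Together with \eqref{f:xieta}, this provides $C_1>0$, independent of $L$, such that
\[
-\nplap v(x)\le(1+C_1\tau)F,\qquad-\nplap u(y)\ge F.
\]
Take $a=S(\xi)e_i$ and $b=(1+C_1\tau)S(\eta)e_i$, where $(e_i)$ is an orthonormal basis. By \eqref{f:xieta}, $|a-b|\le C\tau$. Summing over $i$, we obtain
\[
C_1\tau F\le\nplap v(x)-(1+C_1\tau)^2\nplap u(y)\le C\,\frac md\,\tau^2=C\tau\,m^{1-1/k}.
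\]
Thus $m^{1+\gamma-1/k}\ge c$. The exponent is positive, so this contradicts \eqref{f:m0}.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{t:scp}.}
Suppose that $D$ is neither empty nor equal to $\Omega$. Then $\Sigma\ne\emptyset$. Choosing a point of $D$ closer to $\Sigma$ than to $\partial\Omega$, we find a ball $B\subset D$ whose boundary contains a point of $\Sigma$. We may assume that this point is $0$, and we denote by $\nu$ the inner unit normal to $B$ at $0$. Lemma~\ref{l:seg} with $x=0$ yields
\begin{equation}\label{f:flat}
u(y)\ge u(0)-C_*|y|^{k+1}\qquad\text{for }y\in\overline B\cap\overline B_R,
\end{equation}
where $C_*:=K+L$. Note that $k+1>q:=1+\frac1{1+\gamma}$.

For $h(y)=|y-z|^q$, the expression $|\nabla h|^\gamma\nplap h$ equals a constant $c_0>0$ for $y\ne z$. Fix $\kappa>0$ such that $c_0\kappa^{1+\gamma}<f_0:=\min_{\overline B_R}f(\cdot,u(\cdot))$. We claim that, if $\overline B_r(z)\subset B_R$,
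\begin{equation}\label{f:nondeg}
u(y)\ge\min_{\partial B_r(z)}u+\kappa\big(r^q-|y-z|^q\big)\qquad\text{in }B_r(z).
\end{equation}
Noncritical points of $u$ are dense, so by continuity we may assume $\nabla u(z)\ne0$. An interior minimum point of $u+\kappa h$ is then different from $z$, and hence is not critical for $u$. At such a point $-|\nabla u|^\gamma\nplap u\le c_0\kappa^{1+\gamma}<f_0$, which is impossible. The claim follows.

Now take $z=r\nu$ with $r$ small. On the annulus $r/2\le|y-z|\le r$, consider
\[
\phi(y):=u(0)+\frac\kappa2\big(r^q-|y-z|^q\big)-C_*|y|^{k+1}.
\]
We have $\phi\le u$ on the outer sphere by \eqref{f:flat}. For small $r$, the same holds on the inner sphere, by \eqref{f:flat}, \eqref{f:nondeg} and $k+1>q$. As $r\to0$, the functions $r^{-q}(\phi(z+r\,\cdot)-u(0))$ converge to $\frac\kappa2(1-|\cdot|^q)$ in $C^2(\overline B_1\setminus B_{1/2})$, and the operator is invariant under this scaling. So, for small $r$, we have $\nabla\phi\ne0$ and $-|\nabla\phi|^\gamma\nplap\phi<f_0$ in the annulus.

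Consequently $u-\phi$ has no interior minimum, and $u\ge\phi$ in the annulus. Since $u(0)=\phi(0)$, we get $\nabla u(0)\cdot\nu\ge\frac\kappa2qr^{q-1}>0$, against \eqref{f:Sigma}.
\qed

\medskip
We turn to the eigenvalue problem. Until the proof of Theorem~\ref{t:simple}, $\lambda>0$ is fixed, and ``solution'' refers to $-\nplap u=\lambda u$.

\begin{lemma}[Quotients of solutions]\label{l:quot}
Let $u>0$ and $v$ be solutions in a bounded open set $\omega$.
\begin{itemize}
\item[(i)] If $\omega$ is connected and $v/u$ attains a positive maximum in $\omega$, then $v/u$ is constant.
\item[(ii)] If $u,v\in C(\overline\omega)$, $u>0$ in $\overline\omega$ and $v\le u$ on $\partial\omega$, then $v\le u$ in $\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t>0$ be the maximum in (i). By Remark~\ref{r:reg}, Theorem~\ref{t:scp} applies to $tu$ and $v$, with $\gamma=0$ and $f(x,s)=\lambda s$. Statement (ii) follows by applying (i) in each component of $\omega$.
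\end{proof}

\begin{lemma}[Sets of small measure]\label{l:psi}
Let $\Omega$ be bounded and $M,\kappa>0$. There exists $\mu_0>0$ such that, for every compact set $E\subset\overline\Omega$ with $|E|<\mu_0$, there is $\psi\in C^2(\overline\Omega)$ satisfying
\[
|\psi|+|\nabla\psi|\le\kappa\ \text{ in }\overline\Omega,\qquad a:\nabla^2\psi\ge M\ \text{ in }E\quad\text{for all }a\in\mathcal A.
\]
\end{lemma}

\begin{proof}
Fix a ball $B\supset\overline\Omega$. Take $\zeta\in C^\infty_c(B)$ with $0\le\zeta\le1$, $\zeta=1$ on $E$ and $|\{\zeta>0\}|<\mu_0$. Solve the Pucci equation $\min_{a\in\mathcal A}a:\nabla^2\psi=M\zeta$ in $B$, with $\psi=0$ on $\partial B$. The operator is concave, so $\psi\in C^2(B)$. The Alexandrov--Bakelman--Pucci estimate and the interior $W^{2,2n}$ estimate give $\|\psi\|_{C^1(\overline\Omega)}\le CM\mu_0^{1/(2n)}$; see \cite[Chapters 3 and 6--8]{CC}.
\end{proof}

\begin{lemma}[Lipschitz domains]\label{l:lip}
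Let $\Omega$ be a bounded Lipschitz domain. Let $u$ be a positive solution in $\Omega$, and let $v$ be a solution of \eqref{f:pb} which is positive somewhere. Then $v/u$ attains its supremum in $\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: an inward field.} There exists $h\in C^\infty_c(\R^n;\R^n)$ such that, for all small $\e>0$,
\begin{equation}\label{f:inward}
B_{3\e}\big(x+\e h(x)\big)\subset\Omega\qquad\text{for all }x\in\overline\Omega.
\end{equation}
Indeed, cover $\partial\Omega$ by finitely many charts in which $\Omega$ is a Lipschitz epigraph in a direction $\nu_i$. Take smooth functions $\theta_i\ge0$, compactly supported in these charts, with $\sum\theta_i\ge1$ near $\partial\Omega$, and put $h=\Theta\sum\theta_i\nu_i$. For $x$ near $\partial\Omega$, perform the displacements $\e\Theta\theta_i(x)\nu_i$ one at a time, the longest one last. None of them leaves $\overline\Omega$, and the last one ends at distance at least $c\,\e\Theta$ from $\partial\Omega$. So \eqref{f:inward} holds if $\Theta$ is large.

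Below, $C$ and $C_0$ depend only on $n,p,h$. The constants $\delta,M>0$ will be chosen in terms of $C_0$ and $\lambda$. Since $|\partial\Omega|=0$, Lemma~\ref{l:psi} gives a compact set $\mathcal K\subset\Omega$ and a function $\rho=\frac32+\psi\in C^2(\overline\Omega)$ such that
\[
1\le\rho\le2,\qquad|\nabla\rho|\le1,\qquad a:\nabla^2\rho\ge M\ \text{ in }\Omega\setminus\mathcal K\quad\text{for all }a\in\mathcal A.
\]
Let $w_1=\log v$ and $w_2=\log u$. For $x\in\{v>0\}$ and $|z|\le1$, set
\[
y(x,z):=x+\e h(x)+\e\rho(x)z,\qquad
\Phi_\e(x,z):=w_1(x)-w_2(y(x,z))-\frac{\e\delta}4|z|^4.
\]
By \eqref{f:inward}, $y(x,z)$ stays in a compact subset of $\Omega$. Moreover $w_1\to-\infty$ at the boundary of $\{v>0\}$. Hence $\Phi_\e$ has a maximum point $(x,z)$.

We shall show that $x\in\mathcal K$ for all small $\e$. Then $\Phi_\e(x',0)\le\Phi_\e(x,z)$ gives, in the limit $\e\to0$, $v(x')/u(x')\le\max_{\mathcal K}v/u$ for every $x'\in\{v>0\}$, as required. So assume that $x\notin\mathcal K$.

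\smallskip
\emph{Step 2: first order conditions.} Write $y=y(x,z)$, $\xi=\nabla w_1(x)$ and $\eta=\nabla w_2(y)$. If $z=0$, varying $z$ gives $u(y')\ge u(y)(1-\mathrm{const}\,|y'-y|^4)$ for $y'$ near $y$. This is excluded by Remark~\ref{r:reg}(iii). Thus $z\ne0$, and maximality in $z$ shows that $\eta$ is a negative multiple of $z$, with
\begin{equation}\label{f:cases}
|\eta|\le\delta\ \text{ if }|z|<1,\qquad|\eta|\ge\delta/2\ \text{ if }|z|=1.
\end{equation}
Maximality in $x$ gives $\xi=J^T\eta$, where $J:=I+\e\nabla h(x)+\e z\otimes\nabla\rho(x)$. As $|J-I|\le C\e$, we have $\xi\ne0$, and there is a rotation $Q$ with $Q\xi/|\xi|=\eta/|\eta|$ and $|Q-I|\le C\e$.

\smallskip
\emph{Step 3: second order conditions.} Let $s\ge0$ be a constant, with $s=0$ if $|z|=1$, and put $\mu:=(1+\e s)|\xi|/|\eta|$. Given $a\in\R^n$, set
\[
b:=\frac{(\mu Q-J)a}{\e\rho(x)},\qquad\text{so that}\quad|b|\le C(1+s)|a|.
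\]
If $s=0$, then $\mu Q^T\eta=\xi=J^T\eta$, so $b$ is orthogonal to $\eta$ and hence to $z$. Let $x(t)=x+ta$. Let $z(t)=z+tb$ if $|z|<1$, and $z(t)=(z+tb)/|z+tb|$ if $|z|=1$. In both cases $z'(0)=b$, and the curve $y(t):=y(x(t),z(t))$ satisfies
\[
y'(0)=\mu Qa,\qquad\big|y''(0)-\e(\nabla^2\rho(x)a\cdot a)z\big|\le C\e(1+s)^2|a|^2.
\]
The second derivative of $\Phi_\e(x(t),z(t))$ at $t=0$ is nonpositive, and $-\eta\cdot z=|\eta||z|$. Therefore
\[
\nabla^2w_1(x)a\cdot a-\mu^2\nabla^2w_2(y)Qa\cdot Qa+\e|\eta||z|\,\nabla^2\rho(x)a\cdot a\le C\e(1+s)^2(|\eta|+\delta)|a|^2.
\]
We sum over $a=S(\xi)e_i$, and use $QA(\xi)Q^T=A(\eta)$ and \eqref{f:log}. This gives
\[
(\mu^2-1)\lambda+\tfrac{p-1}p\big(\mu^2|\eta|^2-|\xi|^2\big)+\e M|\eta||z|\le C\e(1+s)^2(|\eta|+\delta).
\]
Here $\mu|\eta|\ge|\xi|$, and $\mu^2-1\ge2(\mu-1)\ge(s-C)\e$ for small $\e$. We arrive at
\begin{equation}\label{f:key}
\lambda(s-C_0)+M|\eta||z|\le C_0(1+s)^2(|\eta|+\delta).
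\end{equation}
If $|z|<1$, take $s=C_0+1$. Then \eqref{f:cases} and \eqref{f:key} give $\lambda\le2C_0(C_0+2)^2\delta$, which is false if $\delta$ is chosen small. If $|z|=1$, then $s=0$ and they give $M\le3C_0+2C_0\lambda/\delta$, which is false if $M$ is then chosen large.
\end{proof}

\medskip
Without regularity of $\partial\Omega$ there is no field as in \eqref{f:inward}. For $p>n$ we show instead that boundary values prescribed where a solution is small have little influence on it. For $\delta\in(0,1]$ we regularize \eqref{f:log} as
\begin{equation}\label{f:regul}
a^\delta(\nabla W):\nabla^2W+(p-1)|\nabla W|^2+p\lambda=0,\qquad
a^\delta(\xi):=I+(p-2)\frac{\xi\otimes\xi+\frac{\delta^2}nI}{|\xi|^2+\delta^2}.
\end{equation}
Then $a^\delta\in p\mathcal A$, $a^\delta\ge I$ and, for $\xi\ne0$,
\begin{equation}\label{f:adelta}
a^\delta(\xi)=pA(\xi)+(p-2)\frac{\delta^2}{|\xi|^2+\delta^2}\Big(\frac In-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
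\end{equation}
The linearization of \eqref{f:regul} at a solution $W$ is
\[
\LL\phi:=a^\delta(\nabla W):\nabla^2\phi+\sum_k\big(\partial_{\xi_k}a^\delta(\nabla W):\nabla^2W\big)\partial_k\phi+2(p-1)\nabla W\cdot\nabla\phi.
\]

\begin{lemma}[A barrier for the linearized equation]\label{l:barrier}
Let $p>n$ and let $\Omega$ be bounded. There exist positive constants $\mu_0,\delta_0,\theta,C$, depending only on $n,p,\lambda,\Omega$, with the following property. Let $\omega\Subset\Omega$ be open with $|\overline\omega|<\mu_0$, let $\delta\le\delta_0$, and let $W\in C^\infty(\omega)\cap C^1(\overline\omega)$ solve \eqref{f:regul} in $\omega$. Then there exists $V\in C^2(\omega)\cap C(\overline\omega)$ such that
\[
\LL V\le0,\qquad C^{-1}e^{-\theta W}\le V\le Ce^{-\theta W}.
\]
\end{lemma}

\begin{proof}
Since $p>n\ge2$, we can fix $\sigma\in(0,\frac12)$ such that
\begin{equation}\label{f:sigma}
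(1+2\sigma)(n-1)<p-1.
\end{equation}
Write $a=a^\delta(\nabla W)$, $X=\nabla^2W$, $P=|\nabla W|$, $T=1+P^2$ and $Y=T+T^{-\sigma-1}|X|^2$. All constants below depend only on $n,p,\lambda$.

Differentiating \eqref{f:regul} gives $\LL(\partial_kW)=0$. Hence $\LL(H(\nabla W))=\nabla^2H(\nabla W):XaX$ for every smooth $H$. In particular,
\[
\LL(-T^{-\sigma})=2\sigma T^{-\sigma-1}\mathcal Q,\qquad
\mathcal Q:=\Tr(XaX)-\frac{2(1+\sigma)}T\,aX\nabla W\cdot X\nabla W.
\]
If $P\le\frac13$, then $\mathcal Q\ge\frac12\Tr(XaX)\ge\frac12|X|^2$, while $|X|\ge c$ by \eqref{f:regul}. Thus
\begin{equation}\label{f:low}
\LL(-T^{-\sigma})\ge c(1+|X|^2)\qquad\text{if }P\le\tfrac13.
\end{equation}
If $P\ge\frac13$, choose coordinates with $\nabla W=Pe_n$, and let $X'=(X_{ij})_{i,j<n}$ and $X''=(X_{in})_{i<n}$. By \eqref{f:adelta} and $P^2\le T$, we have $\mathcal Q\ge\mathcal Q_0(X)-C\delta^2|X|^2$, where
\[
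\mathcal Q_0(X):=|X'|^2+(p-2-2\sigma)|X''|^2-(1+2\sigma)(p-1)X_{nn}^2.
\]
Let $\ell(X):=\Tr X'+(p-1)X_{nn}$. On the hyperplane $\{\ell=0\}$ we have $|X'|^2\ge\frac{(p-1)^2}{n-1}X_{nn}^2$. So, by \eqref{f:sigma}, the form $\mathcal Q_0$ is positive definite there. It follows that $\mathcal Q_0(X)\ge c|X|^2-C\ell(X)^2$ for all symmetric $X$. The equation gives $|\ell(X)|\le CT+C\delta^2|X|$. Hence, if $\delta_0$ is small,
\begin{equation}\label{f:high}
\LL(-T^{-\sigma})\ge c\,T^{-\sigma-1}|X|^2-CT^{1-\sigma}\qquad\text{if }P\ge\tfrac13.
\end{equation}

Next, \eqref{f:adelta} gives $|\sum_k\xi_k\partial_{\xi_k}a^\delta(\xi)|\le C\delta^2|\xi|^2(|\xi|^2+\delta^2)^{-2}\le C(1+|\xi|^2)^{-1}$. Therefore
\[
\LL W\ge(p-1)P^2-p\lambda-\frac{C|X|}T\ge(p-1)T-C\big(1+T^{-\sigma-1}|X|^2\big).
\]
Combining this with \eqref{f:low} and \eqref{f:high}, we can fix $\beta$ so large that $\LL(W-\beta T^{-\sigma})\ge Y$ for $P\le\frac13$, and
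\[
\LL(W-\beta T^{-\sigma})\ge Y+(p-2)T-C-C\beta T^{1-\sigma}\qquad\text{for }P\ge\tfrac13.
\]
Since $p>2$, there are constants $M$ and $P_1$ such that
\[
\LL(W-\beta T^{-\sigma})\ge Y-M\,\mathbf 1_{\{1/3\le P\le P_1\}}.
\]

Choose $\chi\in C^\infty_c(\R^n\setminus\{0\})$ with $0\le\chi\le1$ and $\chi(\xi)=1$ for $\frac13\le|\xi|\le P_1$. Let $\psi$ be given by Lemma~\ref{l:psi} with $E=\overline\omega$ and $\kappa\le1$. Where $\nabla W$ lies in the support of $\chi$, the derivatives $\partial_{\xi_k}a^\delta(\nabla W)$ are bounded uniformly in $\delta$, and $1+|X|^2\le CY$. The product rule then gives
\[
\LL\big(\psi\,\chi(\nabla W)\big)\ge M\chi(\nabla W)-C\kappa Y.
\]
We fix $\kappa$ so that $C\kappa\le\frac12$; this determines $\mu_0$. The function
\[
Z:=W-\beta T^{-\sigma}+\psi\,\chi(\nabla W)
\]
satisfies $\LL Z\ge Y/2$, $|Z-W|\le\beta+1$ and $|\nabla Z|^2\le CY$. Thus $V:=e^{-\theta Z}$ satisfies $\LL V=\theta V(\theta\,a\nabla Z\cdot\nabla Z-\LL Z)\le0$ if $\theta$ is small.
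\end{proof}

\begin{lemma}[Arbitrary domains]\label{l:any}
If $p>n$, the conclusion of Lemma~\ref{l:lip} holds in every bounded domain.
\end{lemma}

\begin{proof}
Let $\mu_0$ be as in Lemma~\ref{l:barrier}. Decrease it, if necessary, so that Lemma~\ref{l:psi} also applies with $\kappa=1$ and $M=p\lambda+p$. Choose a smooth open set $\Omega_0\Subset\Omega$ which meets $\{v>0\}$ and satisfies $|\Omega\setminus\Omega_0|<\mu_0$. Multiplying $u$ by a constant, we may assume that $\max_{\overline\Omega_0}v/u=1$. We have to show that $v\le u$ in $\Omega$.

Let $\Omega_j\Subset\Omega$, $j\ge1$, be smooth open sets which contain $\overline\Omega_0$ and increase to $\Omega$. Put $\e_j:=1/j+\max_{\partial\Omega_j}|v|$, so that $\e_j\to0$. Fix $j$, let $\omega:=\Omega_j\setminus\overline\Omega_0$, and choose a smooth function $g$ on $\partial\Omega_0$ with $\log u\le g\le\log u+1/j$.

\smallskip
\emph{Step 1: a family of regularized solutions.} For $s\in\R$ and $\delta\le\delta_0$, we solve \eqref{f:regul} in $\omega$ with
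\[
W=g\ \text{ on }\partial\Omega_0,\qquad W=s\ \text{ on }\partial\Omega_j.
\]
A classical solution has no interior minimum. With $\psi$ as in Lemma~\ref{l:psi}, $W+\psi$ has no interior maximum, because at such a point we would have $|\nabla W|\le1$ and $a^\delta:\nabla^2W\le-(p\lambda+p)$. Hence
\begin{equation}\label{f:C0}
\min_{\partial\omega}W\le W\le\max_{\partial\omega}W+2.
\end{equation}
The equation is uniformly elliptic with quadratic growth in the gradient, so a boundary gradient estimate holds \cite[Theorem 14.1]{GT}. It extends to $\overline\omega$, since $\LL(|\nabla W|^2)\ge0$. These bounds persist when the lower order terms and the data are multiplied by a number in $[0,1]$. By \cite[Theorem 13.8]{GT} there is a solution $W_s\in C^{2,\alpha}(\overline\omega)$, smooth in $\omega$. It is unique by the classical comparison principle.

The operator $\LL$ has no zero order term, so the implicit function theorem shows that $s\mapsto W_s$ is of class $C^1$. The derivative $\dot W_s$ satisfies $\LL\dot W_s=0$, vanishes on $\partial\Omega_0$ and equals $1$ on $\partial\Omega_j$. Lemma~\ref{l:barrier} and the maximum principle give
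\[
\dot W_s\le Ce^{\theta s}V\le C^2e^{\theta s}e^{-\theta W_s}.
\]
Let $s_1=\log\e_j$ and $s_0<\min\{s_1,\min_{\partial\Omega_j}\log u\}$. Integrating from $s_0$ to $s_1$, we get
\begin{equation}\label{f:decay}
e^{\theta W_{s_1}}\le e^{\theta W_{s_0}}+C^2\e_j^\theta\qquad\text{in }\omega,
\end{equation}
with $C$ and $\theta$ independent of $\delta$ and $j$.

\smallskip
\emph{Step 2: passage to the limit.} By \eqref{f:regul} and \eqref{f:adelta}, the functions $U=e^{W_{s_i}}$, $i=0,1$, satisfy
\[
a^\delta(\nabla U/U):\nabla^2U+(p\lambda+O(\delta^2))U=0.
\]
By \eqref{f:C0} and the global Krylov--Safonov estimate \cite[Corollary 9.29]{GT}, along a sequence $\delta\to0$ they converge uniformly in $\overline\omega$ to positive functions $U_0,U_1$. As $\delta\to0$, we have $a^\delta\to pA$ locally uniformly away from $\xi=0$, and each $a^\delta(\xi)/p$ is a convex combination of matrices $A(e)$ with $|e|=1$. So $U_0$ and $U_1$ are solutions in the sense of Definition~\ref{d:visc}.

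On $\partial\omega$ we have $v\le U_1$ and $U_0\le e^{1/j}u$. By Lemma~\ref{l:quot}(ii), both inequalities hold in $\omega$. Then \eqref{f:decay} yields
\[
(v^+)^\theta\le e^{\theta/j}u^\theta+C^2\e_j^\theta\qquad\text{in }\Omega_j\setminus\overline\Omega_0.
\]
Letting $j\to+\infty$, we conclude that $v\le u$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{t:simple}.}
Existence follows by a standard exhaustion. Let $\Omega_j\Subset\Omega$ be smooth domains increasing to $\Omega$. The numbers $\lambda_j:=\lbar(\Omega_j)$ decrease to some $\lambda_\infty\ge\lbar(\Omega)$. By \cite{BD06}, there are positive eigenfunctions $\varphi_j$ in $\Omega_j$ with $\max\varphi_j=1$. We extend them by zero.

Near each $z\in\partial\Omega$ there is a $C^2$ supersolution of $-\nplap b=1$ in $\Omega$ which is comparable to $|x-z|^\alpha$, with $\alpha>0$ and constants independent of $z$. In case (a), take Miller's barrier for an exterior cone \cite{Mil}. In case (b), take a large multiple of $|x-z|^\alpha$ with $0<\alpha<\frac{p-n}{p-1}$. Since $-\nplap\varphi_j\le\lambda_1$ in $\Omega_j$, comparison with multiples of these barriers gives $\varphi_j\le C\dist(\cdot,\partial\Omega)^\alpha$.

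By Remark~\ref{r:reg}(i), a subsequence converges uniformly to a solution $\varphi\ge0$ of \eqref{f:pb} with $\lambda=\lambda_\infty$ and $\max\varphi=1$. The strong minimum principle \cite[Proposition 4.9]{CC} gives $\varphi>0$ in $\Omega$. Hence $\lambda_\infty\le\lbar(\Omega)$ by definition, and equality holds.

Now let $\lambda=\lbar(\Omega)$. Let $u$ be a positive solution of the equation in $\Omega$, and let $v\not\equiv0$ solve \eqref{f:pb}. Replacing $v$ by $-v$ if necessary, we may assume that $v$ is positive somewhere. By Lemma~\ref{l:lip} in case (a), and by Lemma~\ref{l:any} in case (b), the quotient $v/u$ attains a positive maximum in $\Omega$. By Lemma~\ref{l:quot}(i) it is constant. The two uniqueness statements follow by taking $u=\varphi$ and $v=\varphi$, respectively.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{t:FK}.}
Let $N:=1+\frac{n-1}{p-1}$. The assumption on $p$ means exactly that $N-2>n$. For radial functions, wherever $g'\ne0$,
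\[
\nplap\big(g(|x|)\big)=\frac{p-1}p\,r^{1-N}\big(r^{N-1}g'\big)',\qquad r=|x|.
\]
By \cite[Section 2]{CFK}, $\lbar(B_1)=\frac{p-1}p\Lambda_0$, where $\sqrt{\Lambda_0}$ is the first positive zero of the Bessel function $J_{N/2-1}$. The corresponding profile $g_0(r)=r^{1-N/2}J_{N/2-1}(\sqrt{\Lambda_0}\,r)$ is smooth on $[0,1]$, vanishes at $1$, and satisfies $\int_0^1r^{N-1}(g_0')^2=\Lambda_0\int_0^1r^{N-1}g_0^2$. Set
\[
\Lambda_\e:=\min_{g\in H^1_0(\e,1)\setminus\{0\}}\frac{\int_\e^1r^{N-1}(g')^2\,dr}{\int_\e^1r^{N-1}g^2\,dr},
\]
and let $g_\e$ be a positive minimizer. As $r^{N-1}g_\e'$ is strictly decreasing, the $C^2$ function $g_\e(|x|)$ has a single critical sphere. Outside this sphere it solves the equation in \eqref{f:pb} with $\lambda=\frac{p-1}p\Lambda_\e$. By continuity, it is a viscosity solution in all of $\mathcal R_\e$.

In a smooth domain, \eqref{f:pb} has no positive solution when $\lambda<\lbar$, by the maximum principle of \cite[Theorem 1.1]{BD06}. Hence $\lbar(\mathcal R_\e)\le\frac{p-1}p\Lambda_\e$. The test function $g_0(r)\min\{1,r/\e-1\}$ gives $\Lambda_\e\le(1+C\e^{N-2})\Lambda_0$. Therefore
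\[
\frac{\lbar(\mathcal R_\e)\,|\mathcal R_\e|^{2/n}}{\lbar(B_1)\,|B_1|^{2/n}}\le(1+C\e^{N-2})(1-\e^n)^{2/n},
\]
and the right-hand side is less than $1$ for small $\e$, because $N-2>n$.
\qed

\end{document}
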